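\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{C^2_{conv}}
\newcommand{\Cu}{C^2_{\uparrow,conv}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak}
\begin{document}

\begin{center}
{\bf A SHORT PROOF OF PINELIS' INEQUALITIES\\
FOR HOTELLING'S $T^2$ STATISTIC UNDER SYMMETRY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
Pinelis proved that, for every orthant symmetric $d$-dimensional sample, a normalized form of Hotelling's statistic is dominated by $\chi_d$ in a large class of generalized moments, and hence in its tails up to the factor $2e^3/9$. We give a short self-contained proof of both assertions. The moment inequality follows from the triangle inequality and a tangent inequality used twice; no derivative beyond the second occurs. The tail inequality follows from one test function, given by the same formula for all dimensions and all positive levels. We also give a brief proof that the factor cannot be lowered in the bound furnished by these moments.
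\end{quote}

\head{1. Introduction}

Efron (1969) and Eaton and Efron (1970) studied the statistics
\[
T^2=\overline X C^{-1}\overline X^T,\qquad R^2=\frac{T^2}{1+T^2},
\]
where $\overline X$ and $C$ are the mean and the covariance matrix of a sample of $n$ vectors in $\R^d$. Assuming only that the law of the sample is unchanged when any of its vectors change sign, they obtained
\[
\E f(n^{1/2}R)\le \E f(\chi_d) \tag{1.1}
\]
for the even powers $f$.

Let $\Cc$ be the class of even, twice differentiable functions $f:\R\to\R$ with $f''$ convex. Let $\Cu$ consist of those members of $\Cc$ which are nonnegative and convex, and put
\[
Q_d(u)=\inf\{\E f(\chi_d)/f(u):\ f\in\Cu,\ f(u)>0\}.
\]
The main result of Pinelis (1994) is that (1.1) holds for all convex $f\in\Cc$, and that
\[
\Prob(n^{1/2}R\ge u)\le Q_d(u)<\frac{2e^3}{9}\,\Prob(\chi_d\ge u),\qquad u\ge0, \tag{1.2}
\]
the constant in the second inequality being the best possible. These are theorems 6.1, 6.2 and proposition 4.8 in the arXiv version of that paper. Our purpose is to prove them in full by a simpler argument.

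The original proof has two computational parts. For (1.1), one shows that $s\mapsto f((s^2+c)^{1/2})$ belongs to $\Cc$ for $c\ge0$. This is done by writing $f$ as a mixture of cubic splines and then computing, for each spline, the fourth derivative and the jumps of the third. For (1.2), one first finds a formula for $Q_d$, which splits the values of $u$ into three ranges. The upper range needs a chain of differential inequalities; the other two need a study of critical points and an induction on $d$.

Pinelis (1998) gave a general argument for log-concave tails which disposes of the upper range. The shortest route to (1.2) known to us is the one indicated in Pinelis (2016, lemma 2). It uses that argument, but returns to the 1994 paper for the moment inequality and for the two lower ranges. The argument for log-concave tails majorizes the tail by a tangent exponential; see also Chasapis, Liu and Tkocz (2021), who apply it to quadratic forms of rank two and quote the moment inequality. For $d=1$, Bobkov, G\"otze and Houdr\'e (2001) found a direct inductive proof of the tail comparison with a larger constant, and Bentkus and Dzindzalieta (2015) found the optimal constant $3.17\ldots$ for that comparison. These inductions do not give (1.1) or the bound $Q_d$.

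Two observations replace the computations. First, given vectors $a,b$, define numbers $m,k$ by $m\pm k=|a\pm b|$. Then
\[
|a+sb|^2=(m+ks)^2+(|b|^2-k^2)(s^2-1),\qquad |k|\le|b|,
\]
and this reduces the moment inequality to the real line. There it follows from the convexity argument of Eaton (1970, 1974); see also Utev (1985).

Second, consider the test function $(s-t)_+^3+(-s-t)_+^3$, where $x_+=\max(x,0)$ and $t$ may have either sign. Ju\v{s}kevi\v{c}ius and \v{S}ileikis (2026) use it to treat all levels at once when the dominating variable is $\chi_1$. They rely on the normal law, which is the symmetrization of $\chi_1$, having a log-concave tail. For $d\ge2$ the symmetrization of $\chi_d$ does not have one. We therefore majorize the tail first and symmetrize the majorant afterwards, and then this function works for every $d$.

The tangent exponential, the test function and the replacement of summands one at a time are thus borrowed. The monotonicity of $f'(x)/x$ and the stability of $\Cc$ under symmetric shifts are also known; both appear in Ju\v{s}kevi\v{c}ius and \v{S}ileikis (2026), in a comparison of vector martingales with scalar sums. We have not seen the above reduction to the line, or the treatment of all $d$ and $u$ together, elsewhere. No result of the cited papers is assumed below.

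Section 2 defines $R$ for an arbitrary sample.

Section 3 expresses its law in terms of random signs.

Section 4 states the moment comparison and the bounds on $Q_d$.

Section 5 records the monotonicity of the hazard rate of $\chi_d$.

Section 6 deduces (1.1) and (1.2).

Section 7, the Appendix, contains the three proofs deferred from section 4.

\head{2. The statistic for a possibly degenerate sample.}

Let $X$ be the $n\times d$ matrix whose rows are the observations $X_1,\dots,X_n$. Let $P=P(X)$ be the orthoprojector of $\R^n$ onto the span of the columns of $X$, so that $\operatorname{rank}P\le d$. With $\nu=(1,\dots,1)^T$ and $|\cdot|$ the Euclidean norm, define $R=R(X)$ by
\[
n^{1/2}R=|P\nu|. \tag{2.1}
\]
This is the definition used by Eaton and Efron (1970) and Pinelis (1994). It agrees with section 1 whenever $C=X^TX/n-\overline X^T\overline X$ is invertible. Indeed, then $P=X(X^TX)^{-1}X^T$ and $\overline X=\nu^TX/n$, whence
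\[
R^2=\overline X(C+\overline X^T\overline X)^{-1}\overline X^T=T^2/(1+T^2).
\]

\head{3. Symmetry and random signs.}

Throughout, $\epsilon=(\epsilon_1,\dots,\epsilon_n)^T$ has independent coordinates with $\Prob(\epsilon_i=\pm1)=\frac12$ and is independent of all other random variables. Put $\Delta=\operatorname{diag}(\epsilon_1,\dots,\epsilon_n)$. The sample is called orthant symmetric if $\Delta X$ has the same law as $X$.

The matrix $\Delta$ is symmetric and orthogonal, and it maps the column span of $X$ onto that of $\Delta X$. Hence $P(\Delta X)=\Delta P(X)\Delta$. Since $\Delta\nu=\epsilon$, (2.1) shows that for an orthant symmetric sample
\[
n^{1/2}R\overset{D}{=}|P(X)\epsilon|, \tag{3.1}
\]
as was observed by Eaton and Efron (1970).

\head{4. Moment comparison and the extremal bound.}

Let $\xi_1,\dots,\xi_n$ be independent symmetric random variables with $\E\xi_i^2=1$. Expectations are allowed to equal $+\infty$. We shall often use the fact that an even convex function on $\R$ is non-decreasing on $[0,\infty)$.

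{\bf Theorem 4.1.} For all $f\in\Cc$ and all vectors $b_1,\dots,b_n$ in a Euclidean space,
\[
\E f(|\epsilon_1b_1+\dots+\epsilon_nb_n|)\le\E f(|\xi_1b_1+\dots+\xi_nb_n|).
\]

The proof is in section 7.

{\bf Corollary 4.2.} If $P$ is a non-random orthoprojector of rank $r\le d$ and $f\in\Cc$ is convex, then
\[
\E f(|P\epsilon|)\le\E f(\chi_r)\le\E f(\chi_d),
\]
where $\chi_0=0$.

Proof. Take the columns of $P$ for the $b_i$, and let the $\xi_i$ be standard normal. Then $|\sum\xi_ib_i|$ is distributed as $\chi_r$. The second inequality holds because $f$ is non-decreasing on $[0,\infty)$ and $\chi_r$ is stochastically no larger than $\chi_d$.

{\bf Proposition 4.3.} For all $d\ge1$ and $u\ge0$,
\[
Q_d(u)<\frac{2e^3}{9}\,\Prob(\chi_d\ge u).
\]

The proof is in section 7.

{\bf Proposition 4.4.} For each $d\ge1$, the ratio $Q_d(u)/\Prob(\chi_d\ge u)$ tends to $2e^3/9$ as $u\to\infty$.

The proof is in section 7. This proposition concerns only the optimality of the constant; it is not used to prove (1.1) or (1.2).

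\head{5. The hazard rate of $\chi_d$ and an exponential majorant.}

Let $p$ be the density of $\chi_d$; it is proportional to $s^{d-1}e^{-s^2/2}$ for $s>0$ and vanishes for $s\le0$. Put $q(s)=\Prob(\chi_d\ge s)$ and, for $u>0$, $\lambda(u)=p(u)/q(u)$. The following form of the log-concavity of $q$ is standard.

{\bf Proposition 5.1.} If $u>0$ and $\lambda=\lambda(u)$, then
\[
q(s)<q(u)e^{\lambda(u-s)},\qquad s\ge0,\ s\ne u. \tag{5.1}
\]

Proof. We have
\[
\frac1{\lambda(u)}=\int_0^\infty\frac{p(u+s)}{p(u)}\,ds
=\int_0^\infty(1+s/u)^{d-1}e^{-us-s^2/2}\,ds, \tag{5.2}
\]
and the last integrand is strictly decreasing in $u$. Since $(\log q)'(u)=-\lambda(u)$, the function $\log q$ is strictly concave on $[0,\infty)$. Inequality (5.1) says that it lies below its tangent at $u$.

\head{6. The inequalities for an orthant symmetric sample.}

In this section the sample is orthant symmetric and otherwise arbitrary.

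{\bf Theorem 6.1.} For every convex $f\in\Cc$, and in particular for every $f\in\Cu$,
\[
\E f(n^{1/2}R)\le\E f(\chi_d).
\]

Proof. Use (3.1) and apply corollary 4.2 conditionally on $X$.

{\bf Theorem 6.2.} For every $u\ge0$,
\[
\Prob(n^{1/2}R\ge u)\le Q_d(u)<\frac{2e^3}{9}\,\Prob(\chi_d\ge u).
\]
For no $d$ can the constant in the second inequality be lowered.

Proof. Each $f\in\Cu$ is nonnegative and non-decreasing on $[0,\infty)$. So Markov's inequality and theorem 6.1 give $f(u)\Prob(n^{1/2}R\ge u)\le\E f(\chi_d)$, which yields the first inequality. The remaining assertions follow from propositions 4.3 and 4.4.

\head{7. Appendix.}

{\bf Proof of theorem 4.1.} For $f\in\Cc$ put $\psi(x)=\int_0^1f''(\tau x)\,d\tau$, so that $f'(x)=x\psi(x)$. Like $f''$, the function $\psi$ is even and convex, hence non-decreasing on $[0,\infty)$. This gives the tangent inequality
\[
f(y)-f(x)=\int_{|x|}^{|y|}s\psi(s)\,ds\ \ge\ \tfrac12\psi(x)(y^2-x^2),\qquad x,y\in\R. \tag{7.1}
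\]
With $x=0$ it bounds $f$ below by a quadratic. Thus the expectations below exist in $(-\infty,\infty]$, and Fubini's theorem applies to them.

Fix vectors $a,b$ and define real numbers $m,k$ by
\[
m+k=|a+b|,\qquad m-k=|a-b|.
\]
The triangle inequality gives $|k|\le|b|$, so $\kappa=\frac12(|b|^2-k^2)$ is nonnegative. The polynomial $|a+sb|^2-(m+ks)^2$ in $s$ has degree at most two, has $2\kappa$ as its coefficient of $s^2$, and vanishes at $s=\pm1$. Therefore it equals $2\kappa(s^2-1)$, and (7.1) gives
\[
f(|a+sb|)\ge f(m+ks)+\kappa(s^2-1)\psi(m+ks),\qquad s\in\R. \tag{7.2}
\]

For a function $h$ write $\bar h(s)=\frac12[h(m+ks)+h(m-ks)]$. Then $\bar f\in\Cc$, and $\bar\psi$ is even and convex. By (7.1) applied to $\bar f$ at $x=1$, and by the monotonicity of $\bar\psi(s)$ in $|s|$,
\[
\bar f(s)\ge\bar f(1)+\tfrac12\bar f'(1)(s^2-1),\qquad
(s^2-1)\bar\psi(s)\ge(s^2-1)\bar\psi(1).
\]
Averaging (7.2) over $s$ and $-s$, we obtain
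\[
\tfrac12\big[f(|a+sb|)+f(|a-sb|)\big]\ge\bar f(1)+\big[\tfrac12\bar f'(1)+\kappa\bar\psi(1)\big](s^2-1).
\]
Here $\bar f(1)=\E f(|a+\epsilon_ib|)$ by the choice of $m$ and $k$. Substitute $s=\xi_i$ and take expectations. Since $\xi_i$ is symmetric and $\E\xi_i^2=1$,
\[
\E f(|a+\xi_ib|)\ge\E f(|a+\epsilon_ib|).
\]
To finish, apply this for $i=1,\dots,n$ in turn, with $b=b_i$ and conditionally on
$a=\sum_{j<i}\xi_jb_j+\sum_{j>i}\epsilon_jb_j$. \hfill$\square$

{\bf Proof of proposition 4.3.} For $u=0$ take $f=1$. For $u>0$ put $\lambda=\lambda(u)$, $t=u-3/\lambda$ and
\[
f(s)=(s-t)_+^3+(-s-t)_+^3 .
\]
Whatever the sign of $t$, this function is even, nonnegative and convex, and $f''(s)=6(s-t)_++6(-s-t)_+$ is convex. So $f\in\Cu$. Also $f(u)\ge(u-t)^3=27/\lambda^3$.

We have $f(0)\ge0$ and $f'\ge0$ on $[0,\infty)$, with $f'(s)>0$ for large $s$. Using (5.1), including its case $s=0$, and then integrating by parts, we get
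\begin{align*}
\E f(\chi_d)&=f(0)q(0)+\int_0^\infty f'(s)q(s)\,ds\\
&<q(u)e^{\lambda u}\Big[f(0)+\int_0^\infty f'(s)e^{-\lambda s}\,ds\Big]
=q(u)e^{\lambda u}\lambda\int_0^\infty f(s)e^{-\lambda s}\,ds .
\end{align*}
Now change $s$ to $-s$ in the second summand of $f$:
\[
\int_0^\infty f(s)e^{-\lambda s}\,ds
=\int_{-\infty}^\infty(s-t)_+^3e^{-\lambda|s|}\,ds
\le\int_{-\infty}^\infty(s-t)_+^3e^{-\lambda s}\,ds
=\frac{6e^{-\lambda t}}{\lambda^4}.
\]
Since $\lambda(u-t)=3$, it follows that $\E f(\chi_d)<6e^3\lambda^{-3}q(u)$. Hence
\[
Q_d(u)\le\frac{\E f(\chi_d)}{f(u)}<\frac{6e^3}{27}\,q(u)=\frac{2e^3}{9}\,q(u).\tag*{$\square$}
\]

This completes the proof of (1.1) and (1.2). It remains to check the optimality of the constant.

{\bf Proof of proposition 4.4.} By proposition 4.3, only a lower bound is needed. Let $f\in\Cu$. The right derivative of $f''$ is nonnegative, non-decreasing and right-continuous on $[0,\infty)$, so it equals $6\mu([0,t])$ at $t$ for some nonnegative measure $\mu$. Integrating three times and using $f'(0)=0$,
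\[
f(s)=f(0)+\tfrac12f''(0)s^2+\int_{[0,\infty)}(s-t)_+^3\,\mu(dt),\qquad s\ge0,
\]
where $f(0)\ge0$ and $f''(0)\ge0$. Comparing $\E f(\chi_d)$ with $f(u)$ term by term gives, for $u>0$,
\[
Q_d(u)\ge\min\Big\{1,\ \frac d{u^2},\ \inf_{0\le t<u}\frac{\E(\chi_d-t)_+^3}{(u-t)^3}\Big\}.
\]
The first two entries, divided by $q(u)$, tend to infinity with $u$. For the third, put $\lambda=\lambda(u)$ and $\theta=\lambda(u-t)$. The substitution $s=u+x/\lambda$ and the equality $\lambda q(u)=p(u)$ give
\[
\frac{\E(\chi_d-t)_+^3}{(u-t)^3q(u)}
=\int_{-\infty}^\infty\Big(1+\frac x\theta\Big)_+^3\,\frac{p(u+x/\lambda)}{p(u)}\,dx. \tag{7.3}
\]
Substituting $s=x/u$ in (5.2) and using dominated convergence, we see that $u/\lambda\to1$ as $u\to\infty$. Consequently $p(u+x/\lambda)/p(u)\to e^{-x}$ for each real $x$.

Take any sequence of pairs $(u,t)$ with $0\le t<u$ and $u\to\infty$. Passing to a subsequence, we may assume that $\theta\to\theta_0\in[0,\infty]$. If $\theta_0=0$, the integrand in (7.3) tends to $\infty$ for $x>0$. If $\theta_0=\infty$, it tends to $e^{-x}$ on all of $\R$. In both cases (7.3) tends to $\infty$ by Fatou's lemma. Otherwise the same lemma shows that the lower limit of (7.3) is at least
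\[
\int_{-\infty}^\infty\Big(1+\frac x{\theta_0}\Big)_+^3e^{-x}\,dx=\frac{6e^{\theta_0}}{\theta_0^3}\ge\frac{2e^3}9,
\]
since $e^\theta/\theta^3$ is smallest at $\theta=3$. As the sequence was arbitrary, $\liminf_{u\to\infty}Q_d(u)/q(u)\ge2e^3/9$. \hfill$\square$

\bigskip
\centerline{\bf REFERENCES}
\everypar{\hangindent=.4in\hangafter=1}

Efron, B. (1969). Student's $t$-test under symmetry conditions. {\it J. Amer. Statist. Assoc.} {\bf 64} 1278--1302.

Eaton, M. L. and Efron, B. (1970). Hotelling's $T^2$ test under symmetry conditions. {\it J. Amer. Statist. Assoc.} {\bf 65} 702--711.

Pinelis, I. (1994). Extremal probabilistic problems and Hotelling's $T^2$ test under a symmetry condition. {\it Ann. Statist.} {\bf 22} 357--368. (A version with different numbering was posted on arXiv in January 2007.)

Pinelis, I. (1998). Optimal tail comparison based on comparison of moments. In {\it High Dimensional Probability (Oberwolfach, 1996)}, Progr. Probab. {\bf 43} 297--314. Birkh\"auser.

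Pinelis, I. (2016). On a multidimensional spherically invariant extension of the Rademacher--Gaussian comparison. arXiv:1603.04841.

Chasapis, G., Liu, R. and Tkocz, T. (2021). Rademacher--Gaussian tail comparison for complex coefficients and related problems. arXiv:2106.02421.

Bobkov, S. G., G\"otze, F. and Houdr\'e, C. (2001). On Gaussian and Bernoulli covariance representations. {\it Bernoulli} {\bf 7} 439--451.

Bentkus, V. K. and Dzindzalieta, D. (2015). A tight Gaussian bound for weighted sums of Rademacher random variables. {\it Bernoulli} {\bf 21} 1231--1237.

Eaton, M. L. (1970). A note on symmetric Bernoulli random variables. {\it Ann. Math. Statist.} {\bf 41} 1223--1226.

Eaton, M. L. (1974). A probability inequality for linear combinations of bounded random variables. {\it Ann. Statist.} {\bf 2} 609--613.

Utev, S. A. (1985). Extremal problems in moment inequalities. In {\it Limit Theorems of Probability Theory}, Trudy Inst. Mat. {\bf 5} 56--75. Nauka, Novosibirsk.

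Ju\v{s}kevi\v{c}ius, T. and \v{S}ileikis, M. (2026). Concentration inequalities for vector-valued martingales. arXiv:2610.31449.

\end{document}
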